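\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{qtn}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{\textbf{A two-sided Schwarz--Milnor lemma for braids and area-preserving diffeomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
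Brandenbursky, Marcinkowski and Shelukhin bounded the average word length of the braid traced by $n$ points under an area-preserving isotopy of a surface in terms of the $L^1$-length of the isotopy, with unspecified dependence on $n$. For an explicit weighted word norm we find the sharp dependence and prove the converse inequality. As $n\to\infty$, the average word length divided by $n^{3/2}$ is bounded above and below by constant multiples of the $L^1$-norm. Thus, on every compact oriented surface, braid lengths determine the $L^1$-metric up to bi-Lipschitz equivalence. For finite $n$ the upper bound holds uniformly in the isotopy, up to a power of $\log n$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

An area-preserving isotopy of a surface is a motion of an incompressible fluid, and its $L^1$-length is the total distance travelled by the fluid. Minimizing over isotopies with given endpoints yields the $L^1$-metric. It is the smallest of the $L^p$-metrics, a family which includes Arnold's hydrodynamic metric \cite{Arnold}. In dimension two these metrics are unbounded, because trajectories can be braided and a complicated braid requires a long motion.

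This principle was made quantitative on the disc by Gambaudo--Lagrange \cite{GL}, Benaim--Gambaudo \cite{BG} and Brandenbursky \cite{B12}, and on the sphere by Brandenbursky--Shelukhin \cite{BS}. Building on \cite{Mar}, Brandenbursky, Marcinkowski and Shelukhin \cite[Theorem 1]{BMS} proved it on every compact oriented surface: the braid traced by $n$ random points under an isotopy of $L^1$-length $l_1$ has average word length at most $A_nl_1+B_n$. This remains the basic estimate of the subject; see \cite{B26} for recent applications. Its constants come from a compactness argument. Moreover, unlike the classical Schwarz--Milnor lemma, it goes in one direction only, and so it does not say how much of the $L^1$-metric is visible to braids.

We show that, up to a constant factor, all of it is. Place the $n$ base points on a fine grid. Generate the braid group by exchanges of neighbours and by cyclic shifts along closed grid paths, and give each generator a weight equal to the number of points it moves. The average word length then grows like $n^{3/2}$ times the $L^1$-norm. To our knowledge, no upper bound for the $L^1$-metric in terms of braid lengths was known, even on the disc.

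Grid models of fluids go back to Lax \cite{Lax} and Shnirelman \cite{Sh85}, who approximated volume-preserving maps by permutations of cubes. On a surface a permutation forgets the braiding. Accordingly, the recent two-dimensional results of Schiffer and Zizza \cite{SZ} produce flows that are not isotopies. Shifts along cycles of a full grid are used to realize permutations in motion planning \cite{DFKMS}, and braids with a continuum of strands appear in Shnirelman's variational approach to the Euler equation \cite{Sh00}.

Our proofs borrow several ideas. The length functional $\cE$ below is a localized form of the metric of \cite{Mar}. We use Lax's matching argument, and a dyadic matching argument of the kind found in \cite{AKT,Lacz}. For the converse we conjugate by a Liouville flow. This is a variant of the Alexander trick, related to the decomposition of a symplectic manifold into discs and a skeleton \cite{Biran}.

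\subsection{Preliminaries}

\subsubsection{The $L^1$-metric and square tilings}

Let $M$ be a compact connected oriented surface, possibly with boundary, with an area form $\sigma$. Let $\G=\Diff_{c,0}(M,\sigma)$ be the identity component of the group of area-preserving diffeomorphisms supported in the interior of $M$. An isotopy $\{\phi_t\}$ generated by a vector field $X_t$ has length
\[ l_1(\{\phi_t\})=\int_0^1\int_M|X_t|\,\sigma\,dt. \]
For $\til\phi$ in the universal cover $\til\G$, let $\|\til\phi\|$ be the infimum of $l_1$ over the isotopies representing $\til\phi$. This function is subadditive and invariant under inversion. The distance $d_1(\phi,\psi)$ is its infimum over the lifts of $\psi\phi^{-1}$. Changing the Riemannian metric or rescaling $\sigma$ changes these quantities by bounded factors.

Triangulate $M$, cut each triangle into three quadrilaterals, and make each of these a Euclidean unit square. We call the squares \emph{tiles} and denote their number by $F$. At a vertex of total angle $\theta$ use the polar chart $(r,\alpha)\mapsto(r\sqrt{\theta/2\pi},\,2\pi\alpha/\theta)$, with $\pi$ in place of $2\pi$ at a boundary vertex. These charts are area-preserving, bi-Lipschitz and homogeneous. By Moser's theorem \cite{Moser,Ban} we may therefore assume that $\sigma$ is the flat area form, and we measure lengths in the flat metric. We also fix a smooth metric $g$, of constant curvature if $M$ is closed, and a product near $\partial M$ otherwise.

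The letters $C,c$ denote positive constants depending only on these choices. Further dependence is shown by subscripts.

\subsubsection{Braid groups and the grid norm}

Let $k\ge2$ be a power of two. Divide each tile into $k^2$ equal squares, called \emph{cells}, and put $n=Fk^2$. Limits in $n$ are taken along this sequence. Let $q$ be the set of centres of the cells, and let $\Gamma\subset M$ be the graph joining the centres of cells with a common side.

Let $X_n(M)$ be the space of $n$-tuples of distinct interior points. The braid group is $B_n(M)=\pi_1(X_n(M)/S_n,q)$. We consider paths of configurations up to relabelling, so a loop at $q$ may permute its points. We use two kinds of braids, and their inverses:
\begin{itemize}
\item the \emph{half twist} along an edge of $\Gamma$, of weight $2$;
\item the \emph{shift} along an oriented simple cycle $c$ of $\Gamma$, which moves each vertex of $c$ to the next one. Its weight is the number $|c|$ of vertices of $c$.
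\end{itemize}
These finitely many elements generate $B_n(M)$, by Lemma \ref{crude} below. We denote by $|\beta|$ the least total weight of a word representing $\beta$.

Unless stated otherwise we work in \emph{cell units}: the flat metric and $g$ are scaled so that lengths are multiplied by $k$. Then cells are unit squares and $M$ has area $n$. The symbol $\|\cdot\|$ always refers to the original units, and $L(\til\phi)=k^3\|\til\phi\|$ is the same norm in cell units.

\subsubsection{Short paths and the average word length}

For $x\in X_n(M)$, and for a Lipschitz path $x(t)$ in $X_n(M)$, put
\[ D(x)=1+\min_{\pi\in S_n}\max_i d(x_i,q_{\pi(i)}),\qquad
\cE(x(\cdot))=\int\sum_i|\dot x_i|\Big(1+\sum_{j:\,0<d(x_i,x_j)\le1}\frac1{d(x_i,x_j)}\Big)dt. \]

A finite set is \emph{$s$-separated} if its points are at distance at least $s$ from each other and from $\partial M$. Let $s\le1$. Two points of such a set are joined by a \emph{detoured path}: follow a shortest $g$-geodesic, going around small $g$-balls of radius $cs$ centred at the other points. This path stays at a distance of order $s$ or more from the other points and from $\partial M$. Its length is comparable to the distance between its ends, and its length inside any ball of radius $r$ is at most $Cr$.

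For almost every $x$ the set $q\cup x$ has $2n$ points. Let $s(x)\le\frac12$ be its separation. Match $q$ to $x$ as in the definition of $D(x)$, and move the points one after another along detoured paths, making all choices measurably. This is the \emph{short path} $\gamma(x)$ from $q$ to $x$. Each strand has length at most $CD(x)$ and passes within distance $1$ of at most $CD(x)^2$ points of $q\cup x$. Hence
\begin{equation}\label{short}
\cE(\gamma(x))\le Cn\,D(x)^2\log(2/s(x)).
\end{equation}

Let $\E$ denote the average over $X_n(M)$ for the normalized product measure. Following the construction of Gambaudo and Ghys \cite{GG}, define
\[ \lambda(x,\til\phi)=\big[\gamma(x)\,\#\,\{\phi_t(x)\}\,\#\,\gamma(\phi_1(x))^{-1}\big]\in B_n(M),
\qquad W_n(\til\phi)=\E\,|\lambda(x,\til\phi)|. \]
We have $\lambda(x,\til\psi\til\phi)=\lambda(x,\til\phi)\lambda(\phi_1(x),\til\psi)$, so $W_n$ is subadditive on $\til\G$.

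\subsection{Main results}

\begin{thm}\label{main}
There is a constant $A$, depending only on the tiled surface $M$, such that every $\til\phi\in\til\G$ satisfies
\begin{equation}\label{twosided}
\frac1A\,\|\til\phi\|\ \le\ \liminf_{n\to\infty}\frac{W_n(\til\phi)}{n^{3/2}}\ \le\ \limsup_{n\to\infty}\frac{W_n(\til\phi)}{n^{3/2}}\ \le\ A\,\|\til\phi\|.
\end{equation}
Moreover, for every $n=Fk^2$ as above,
\begin{equation}\label{uniform}
W_n(\til\phi)\le A(\log n)^A\big(n^{3/2}\|\til\phi\|+n\big).
\end{equation}
\end{thm}

\begin{rmk}
For fixed $n$, inequality \eqref{uniform} gives the estimate of \cite[Theorem 1]{BMS}. Indeed, $|\cdot|$ is equivalent to any word norm, and the pure braid group has finite index. By Proposition \ref{word}, passing to other short paths with integrable $\cE$ changes $W_n$ by a bounded amount. The remaining values of $n$ follow by forgetting strands. By \eqref{twosided}, the exponent $3/2$ is optimal for each individual $\til\phi$ of positive norm.
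\end{rmk}

If $M$ is neither the sphere nor the torus, then $\til\G=\G$. The cocycle identity for $\lambda$ then gives the following.

\begin{cor}
For $M\ne S^2,T^2$, the function
\[ (\phi,\psi)\mapsto\limsup_{n\to\infty}\,n^{-3/2}\,\E\,|\lambda(x,\phi)^{-1}\lambda(x,\psi)| \]
is a right-invariant metric on $\G$, bi-Lipschitz equivalent to $d_1$.
\end{cor}

By Proposition \ref{closure} and Markov's inequality, a single sample is enough.

\begin{cor}
If $\|\til\phi\|>0$, then with probability tending to one a random $x\in X_n(M)$ satisfies
$(2A)^{-1}\|\til\phi\|\le n^{-3/2}|\lambda(x,\til\phi)|\le2A\|\til\phi\|$.
\end{cor}

We have not been able to remove the logarithm when $n$ is fixed and $\til\phi$ varies. Also, while the upper bounds on $W_n$ pass to all $L^p$-norms by H\"older's inequality, our converse concerns only $p=1$.

\begin{qtn}
Is $W_n(\til\phi)\le An^{3/2}(\|\til\phi\|+1)$ with $A$ independent of $n$ and $\til\phi$? Is there an analogue of \eqref{twosided} for the $L^2$-metric?
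\end{qtn}

\subsection{Outline of the proof}

The first step is a quantitative replacement for the compactness argument of \cite{BMS}.

\begin{prop}\label{word}
Let $x(t)$ be a Lipschitz loop at $q$ representing $\beta\in B_n(M)$. Write $\cE=\cE(x(\cdot))$ and let $R\ge1$.
\begin{itemize}
\item[(a)] If at most $m$ strands move and each has diameter at most $R$, then $|\beta|\le CR^C(\cE+m)$.
\item[(b)] If $D(x(t))\le R$ for all $t$, then $|\beta|\le C(R\log n)^C(\cE+n)$.
\end{itemize}
\end{prop}

Random configurations have $D\le C\log^2n$ with high probability, so part (b) leads to \eqref{uniform}. Part (a) lets us replace random points by the grid. Call a path of configurations \emph{$K$-tame} if it is $1/K$-separated at all times and its strands have length at most $K$. If $m$ strands move, such a path has $\cE\le C_Km$. A \emph{$K$-closure} of $\til\phi$ is a braid $[\{\phi_t(q)\}\#\eta]$, where $\eta$ is a $K$-tame path from $\phi_1(q)$ to $q$.

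\begin{prop}\label{closure}
If $\beta$ is a $K$-closure of $\til\phi$, then $\E\,|\beta^{-1}\lambda(x,\til\phi)|\le C_{\phi,K}\,n\log^Cn$.
\end{prop}

Since $n^{3/2}=F^{3/2}k^3$, the inequalities \eqref{twosided} follow from Proposition \ref{closure} and the next two statements.

\begin{prop}\label{upper}
For every $\til\phi\in\til\G$ we have $\limsup k^{-3}W_n(\til\phi)\le C\|\til\phi\|$.
\end{prop}

\begin{prop}\label{lower}
For every $\til\phi\in\til\G$ there is $K$ such that, for each $n$, some $K$-closure $\beta$ of $\til\phi$ satisfies $k^3\|\til\phi\|\le C|\beta|+C_\phi\,n$.
\end{prop}

To prove Proposition \ref{lower}, we realize a shortest word for $\beta$ by moving small squares rigidly. This puts the squares in the right places, but it gives no control over the fluid between them. We then inflate the squares until they nearly fill $M$. Inflation costs a bounded amount per cell involved, and in the limit the remaining fluid can be put in place at no cost.

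\section{Proofs}

\subsection{Polygonal braids}

A \emph{move} is a motion of one point along a Euclidean segment of length at most $1$, the other points being at rest. For a power of two $b\le k$, the \emph{blocks} are the dyadic squares of $b\times b$ cells, and $\Gamma_b$ is their dual graph. After a perturbation and a bounded subdivision, each move either stays in an open block or crosses a single side once. We write $\poly(b)$ for a quantity bounded by $Cb^C$.

\begin{lma}\label{moves}
A Lipschitz loop with $m$ moving strands is homotopic to a sequence of at most $C(\cE+m)$ moves. At each time, each new strand is within distance $1$ of the old one.
\end{lma}

\begin{proof}
Put $\delta_i=\min(1,\min_{j\ne i}d(x_i,x_j))$ and
\[ a_i=|\dot x_i|+\sum_{j:\,0<d(x_i,x_j)\le1}\frac{|\dot x_i|+|\dot x_j|}{d(x_i,x_j)}. \]
Then $\sum_i\int a_i\le2\cE$, and both $|\dot x_i|$ and $|\dot\delta_i|$ are at most $a_i\delta_i$. For each moving strand, divide time into at most $1+\epsilon^{-1}\int a_i$ intervals on which $\int a_i\le\epsilon$. On such an interval the strand has diameter at most $C\epsilon\min\delta_i$. Inside a contractible set of comparable diameter, deform it to a bounded number of moves, performed at times not used by other strands. If $\epsilon$ is a small constant, strand $i$ is displaced by at most $\delta_i(t)/3$ at time $t$. So these deformations can be made simultaneously without collisions.
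\end{proof}

\begin{lma}\label{tree}
Let $U$ be the open disc obtained by gluing at most $\max(F,5)$ blocks along the sides dual to a subtree of $\Gamma_b$. A loop at $q$ consisting of $T$ moves inside $U$ has norm at most $\poly(b)\,T$.
\end{lma}

\begin{proof}
Cut each block along a diagonal. Then $U$ is a triangulated polygon without interior vertices, so it can be mapped onto a convex plane polygon, affinely on each triangle. Each move becomes a bounded number of straight motions.

Walk around a spanning tree of $\Gamma\cap U$, touching each vertex at its first visit. This gives an embedded polygonal arc through $q\cap U$ with $\poly(b)$ segments. The subarc between consecutive points runs alongside a simple path $e_1\cdots e_r$ of the tree. Its half twist is the half twist along $e_1$, conjugated successively by those along $e_2,\dots,e_r$ or their inverses. It therefore has norm $\poly(b)$.

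Slide all the points along the arc into one of its segments, using $\poly(b)$ straight motions. Conjugation by this path turns the half twists of the subarcs into the Artin generators of a collinear configuration. It turns our loop into $CT+\poly(b)$ straight motions. In a generic projection each of these creates at most $Cb^2$ crossings, and each crossing is one Artin generator.
\end{proof}

We shall use the following observation twice. Let $\xi,\xi'$ be moves crossing a side $e$ in the same direction. Suppose that the configurations at the two moments of crossing are joined by a polygonal path, along which one point stays on $e$ and the others avoid $e$. Pushing this path off $e$ in the two directions gives paths $\omega_\pm$ that do not cross $e$ and satisfy
\begin{equation}\label{wall}
\xi\simeq\omega_-\,\#\,\xi'\,\#\,\omega_+^{-1}.
\end{equation}

\begin{lma}\label{crude}
Every loop at $q$ consisting of $T$ moves has norm at most $\poly(k)\,T$.
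\end{lma}

\begin{proof}
Take $b=k$ and glue all the tiles along a spanning tree to obtain $U$. Call the other interior sides cuts. Join each intermediate configuration to $q$ by $\poly(k)$ moves in $U$. This splits the loop into $T$ loops of $\poly(k)$ moves, each with at most one crossing of a cut. Lemma \ref{tree} handles those with none. If a loop crosses the cut $e$, choose a shift which crosses $e$ once in the same direction and crosses no other cut. By \eqref{wall}, the loop equals this shift multiplied on both sides by loops of $\poly(k)$ moves in $U$.
\end{proof}

\subsection{Flux and proof of Proposition \ref{word}}

By a chain we mean a $1$-chain on $\Gamma_b$, and $\|\cdot\|_1$, $\|\cdot\|_\infty$ are the norms of its vector of coefficients. Every cycle is a positive combination of simple cycles without cancellation, with integer coefficients if the cycle is integral. The \emph{flux} of a path of configurations is the chain counting, with signs, the crossings of each side. If a path starts at $q$ and has flux $J$, then it ends with $b^2+\partial J(Q)$ points in the block $Q$.

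\begin{lma}\label{flux}
Let $8\le b\le k$. Consider a loop at $q$ consisting of $T$ moves, and let $J_r$ be the flux of its first $r$ moves. Suppose that $V_0=0,V_1,\dots,V_T$ are integral chains with $\partial V_r=\partial J_r$ and $\|V_r\|_\infty\le b^2/8$. Then the loop has norm at most
\[ \poly(b)\Big(T+\sum_r\|V_{r+1}-V_r\|_1\Big). \]
\end{lma}

\begin{proof}
Join the centre of each block to the midpoints of its sides by four arms. For an integral chain $V$ with $\|V\|_\infty\le b^2/4$, define a configuration $p(V)$ as follows. On the open arm from the centre of $Q$ to a side $e$, place $b^2/4+V_Q(e)$ equally spaced points. Here $V_Q(e)$ is the flow of $V$ into $Q$ through $e$, taken to be zero if $e\subset\partial M$. Each edge of $\Gamma_b$ carries $b^2/2$ points, independently of $V$. So any two of these configurations are joined by sliding points along the open edges, and such slides are unique up to homotopy.

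Fix a path $\pi_0$ from $q$ to $p(0)$ which crosses no side and has $\poly(b)$ moves per block. Let $\pi_V$ be $\pi_0$ followed by the slide to $p(V)$. Call $(y,V)$ a \emph{state} if the configuration $y$ has $b^2+\partial V(Q)$ points in each open block $Q$. For each state, choose a path from $p(V)$ to $y$ which crosses no side and has $\poly(b)$ moves per block. In each block let the choice depend only on the two configurations in that block, and for $(q,0)$ take the reverse of $\pi_0$. Together with $\pi_V$, this joins $q$ to $y$. Every transition between states now determines a loop at $q$. We estimate two kinds of transitions.

\emph{1. A move, with $V$ changing by the flux of the move.} Suppose first that the move stays in $Q$. The chosen paths cancel in the other blocks, so the loop is $\pi_V\#\alpha\#\pi_V^{-1}$, where $\alpha$ is a loop of $\poly(b)$ moves in $Q$. The slides along edges not incident to $Q$ commute with $\alpha$ and with the other slides, and cancel. After that, $\pi_0$ cancels outside $Q$ and its neighbours. What remains has $\poly(b)$ moves and crosses only sides of $Q$. It has norm $\poly(b)$ by Lemma \ref{tree}.

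Suppose next that the move crosses from $Q$ to $Q'$ and changes $V$ to $V'$. The resulting path from $p(V)$ to $p(V')$ crosses that side once, and so does the slide between them. By \eqref{wall}, the path equals the slide preceded and followed by loops of $\poly(b)$ moves in $Q\cup Q'$ which cross no side. Each of these is a product of a loop in $Q$ and a loop in $Q'$. The previous case again gives the bound $\poly(b)$.

In particular we have shown:
\begin{itemize}
\item[$(*)$] A loop of $T'$ moves, whose total flux vanishes and whose partial fluxes are bounded by $b^2/4$, has norm at most $\poly(b)\,T'$.
\end{itemize}

\emph{2. A change from $(y,V)$ to $(y,V+c)$, where $c$ is a simple cycle and $\|V\|_\infty\le b^2/8+1$.} After the same cancellations, the loop involves only the blocks on $c$ and their neighbours, so it has $\poly(b)|c|$ moves. Its partial fluxes are bounded by $\|V\|_\infty+1$ and its total flux is $-c$. Choose a simple cycle in $\Gamma$, of length at most $Cb|c|$, which runs through the blocks of $c$ in order. The shift along it has flux $c$. Append this shift and apply $(*)$. It follows that the transition has norm at most $\poly(b)|c|$.

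Now pass from $V_r$ to $V_{r+1}$ by a transition of the first kind, followed by transitions of the second kind. For the latter, decompose the cycle $V_{r+1}-V_r-(J_{r+1}-J_r)$ without cancellation, so that the intermediate chains stay bounded by $b^2/8+1$. At the end, pass in the same way from $(q,V_T)$ to $(q,0)$. Since $\|V_T\|_1\le\sum_r\|V_{r+1}-V_r\|_1$, summing the estimates proves the lemma.
\end{proof}

The next two lemmas will supply the chains $V_r$. For $\ell=1,2,4,\dots,k/b$, let $\cP_\ell$ be the set of dyadic squares of $\ell\times\ell$ blocks. Normalizing the functions $(\ell-d_{\Gamma_b}(\cdot,P))_+$ gives a partition of unity $\{\chi_P\}_{P\in\cP_\ell}$ on the set of blocks, by $C/\ell$-Lipschitz functions. Put also $\cP_{2k/b}=\{M\}$ and $\chi_M=1$. Let $\mu_P$ be the uniform probability measure on the blocks of $P$.

For $P\in\cP_\ell$ and $P'\in\cP_{2\ell}$ with $\chi_P\chi_{P'}\ne0$, choose a real chain $\Xi_{PP'}$ with
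\[ \partial\Xi_{PP'}=\mu_P-\mu_{P'},\qquad\|\Xi_{PP'}\|_\infty\le C/\ell, \]
supported within graph distance $C\ell$ of $P$. It is obtained by translating uniform mass between adjacent squares of $\cP_\ell$ a bounded number of times. For a function $f$ on the blocks, define
\begin{equation}\label{Lambda}
\Lambda f=\sum_\ell\sum_{P,P'}\langle f,\chi_P\chi_{P'}\rangle\,\Xi_{PP'}.
\end{equation}

\begin{lma}\label{inverse}
If $f$ has sum zero, then $\partial\Lambda f=f$. The operator $\Lambda\partial$ on chains has norm at most $C\log n$ for both $\|\cdot\|_1$ and $\|\cdot\|_\infty$.
\end{lma}

\begin{proof}
Put $A_\ell f=\sum_{P\in\cP_\ell}\langle f,\chi_P\rangle\mu_P$. The $\ell$-th term of \eqref{Lambda} has boundary $A_\ell f-A_{2\ell}f$, while $A_1f=f$ and $A_{2k/b}f=0$. This proves the first claim. Since $\chi_P\chi_{P'}$ is $C/\ell$-Lipschitz, the matrix of the $\ell$-th term of $\Lambda\partial$ has entries bounded by $C\ell^{-2}$. The entries vanish for edges at distance greater than $C\ell$. So the absolute row and column sums are bounded, and there are at most $C\log n$ terms.
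\end{proof}

\begin{lma}\label{cycles}
There are integral cycles $c_\alpha$ and linear functionals $a_\alpha$ such that every real cycle $Z$ equals $\sum_\alpha a_\alpha(Z)c_\alpha$, and
\[ \max_e\sum_\alpha|c_\alpha(e)|\le C\log n,\qquad
\sum_\alpha|a_\alpha(Z)|\,\|c_\alpha\|_1\le C\log n\,\|Z\|_1. \]
\end{lma}

\begin{proof}
Represent a fixed basis of $H_1(M;\Z)$ by cycles of length at most $Ck/b$ and of bounded multiplicity. The coordinates of $[Z]$ are integrals of fixed closed forms, so they are at most $C(b/k)\|Z\|_1$. After subtracting this part, we may assume that $Z$ is null-homologous.

For an interior vertex $v$ of the block decomposition, let $c_v$ be the cycle of $\Gamma_b$ surrounding it. Then $Z=\sum h(v)c_v$, where $h$ is extended by zero to $\partial M$, or has mean zero if $M$ is closed. The coefficients of $Z$ are the differences of $h$ along the sides of blocks.

Assign each interior vertex $v$ to an adjacent block $Q(v)$. For a dyadic square $P\in\cP_\ell$ with $\ell\le k/b$, put $c_P=\sum_{Q(v)\subset P}c_v$. Then $\|c_P\|_1\le C\ell$, and each edge occurs in at most two of the $c_P$ at each level, with coefficient $\pm1$. Let $h_P$ be the mean of $h$ over the vertices of $P$. Let $\hat P$ be the parent of $P$, with the convention $h_{\hat P}=0$ if $P$ is a tile. Telescoping gives
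\[ Z=\sum_v\big(h(v)-h_{Q(v)}\big)c_v+\sum_P(h_P-h_{\hat P})\,c_P. \]
The first sum contributes at most $C\|Z\|_1$ to the required estimate. By the $\ell^1$ Poincar\'e inequality on a square grid, $\ell\,|h_P-h_{\hat P}|$ is at most $C$ times the sum of $|Z|$ over the sides in $\hat P$. For tiles, the normalization of $h$ and the Poincar\'e inequality on $M$ give $(k/b)|h_P|\le C\|Z\|_1$. Thus each level contributes at most $C\|Z\|_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{word}]
By Lemma \ref{moves}, replace the loop by $T\le C(\cE+m)$ moves, where $m=n$ in case (b). Let $b$ be the least power of two exceeding $C_1R$ in case (a), or $C_1R\log n$ in case (b), with $C_1$ a large constant. If $b>k$, Lemma \ref{crude} gives the result. Assume that $b\le k$.

(a) For each strand, take a shortest path in $\Gamma_b$ from its initial block to its block after $r$ moves, changing this path only when the strand moves. Let $V_r$ be the sum of these paths. They have bounded length, and are nontrivial only for strands starting within distance $R+2$ of a side. Hence $\|V_r\|_\infty\le CRb\le b^2/8$ and $\|V_{r+1}-V_r\|_1\le C$. Apply Lemma \ref{flux}.

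(b) The configuration after $r$ moves can be matched to $q$ within distance $R+1$. As in (a), the matching gives a chain $V_r^*$ with $\partial V_r^*=\partial J_r$ and $\|V_r^*\|_\infty\le CRb$. These chains may vary too quickly, so we replace them. The chain $Z_r=J_r-\Lambda\partial J_r$ is a cycle. For $\tau\in[0,1)$ put
\[ V_r=J_r-\sum_\alpha\lfloor a_\alpha(Z_r)+\tau\rfloor c_\alpha
=\Lambda\partial V_r^*+\sum_\alpha\big(a_\alpha(Z_r)-\lfloor a_\alpha(Z_r)+\tau\rfloor\big)c_\alpha. \]
The first expression shows that $V_r$ is integral, $V_0=0$ and $\partial V_r=\partial J_r$. The second gives $\|V_r\|_\infty\le CRb\log n\le b^2/8$. The average over $\tau$ of $|\lfloor a+\tau\rfloor-\lfloor a'+\tau\rfloor|$ is $|a-a'|$. So, by Lemmas \ref{inverse} and \ref{cycles}, some $\tau$ satisfies $\sum_r\|V_{r+1}-V_r\|_1\le CT\log^2n$. Apply Lemma \ref{flux}.
\end{proof}

\subsection{Random configurations and proofs of \eqref{uniform} and Proposition \ref{closure}}

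\begin{lma}\label{random}
With probability at least $1-Ce^{-c\log^2n}$, a random $x\in X_n(M)$ has the following property: $D(y)\le C\log^2n$ for every $y$ obtained from $x$ by changing at most $3\log n$ points.
\end{lma}

\begin{proof}
Let $b$ be the least power of two exceeding $C_1\log^2n$. Since always $D\le Ck$, we may assume that $b\le k$. Put $f_y(Q)=\#(y\cap Q)-b^2$. Each coefficient $\langle f_x,\chi_P\chi_{P'}\rangle$ at level $\ell$ of \eqref{Lambda} is a sum of independent centred variables bounded by $1$, with total variance at most $C\ell^2b^2$. By Bernstein's inequality and a union bound, with the stated probability all these coefficients are at most $\ell b\log n$ in absolute value. Those of $f_y$ are then at most $2\ell b\log n$. Hence $\|\Lambda f_y\|_\infty\le Cb\log^2n\le b^2/8$ if $C_1$ is large.

By the integrality theorem for network flows, there is an integral chain $V$ with $\partial V=f_y$ and $\|V\|_\infty\le b^2/8$. Let each block give its neighbours as many of its own points of $q$ as $V$ prescribes; it needs at most $b^2/2$ of them. Each block now holds as many points of $q$ as it contains points of $y$. Matching these gives $D(y)\le Cb$.
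\end{proof}

It follows that each moment of $D(x)$ is at most a constant times a power of $\log n$. Also $s(x)<t$ with probability at most $Cnt$, so $\E\log^2(2/s(x))\le C\log^2n$. By \eqref{short} and the Cauchy--Schwarz inequality,
\begin{equation}\label{shortmean}
\E\big[R\cdot\cE(\gamma(x))\big]\le Cn\log^Cn\,\big(\E R^4\big)^{1/4}
\end{equation}
for every nonnegative random variable $R$.

\begin{proof}[Proof of \eqref{uniform}]
An isotopy can be cut into at most $1+k^3l_1/n$ pieces, each of length at most $n$ in cell units. By subadditivity it suffices to show that $W_n\le Cn\log^Cn$ for such a piece.

Put $x(t)=\phi_t(x)$. At each time its points are independent and uniform, and a strand has expected length at most $1$. The integral of $d(z,\cdot)^{-1}$ over the unit ball centred at $z$ is bounded, so $\E\,\cE(x(\cdot))\le Cn$.

Let $R=\max_tD(x(t))$. Divide time into $n^2$ intervals, on each of which a strand has expected length at most $n^{-2}$. The probability that more than $\log n$ points travel farther than $1$ during a given interval is at most $(n\cdot n^{-2})^{\log n}$. Consider the event that this happens on no interval, and that the conclusion of Lemma \ref{random} holds at every division time. It has probability at least $1-Ce^{-c\log^2n}$. On this event $R\le C\log^2n$, and this remains true after any two of the initial points are replaced by arbitrary ones. Since $R\le Ck$ always, for each $p\ge1$ we obtain
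\[ \E[R^p\mid x_i,x_j]\le C_p\log^{2p}n, \]
uniformly in the values of $x_i,x_j$.

Now $\cE(x(\cdot))$ is a sum of nonnegative terms, each depending on at most two initial points. Therefore $\E[R^p\,\cE(x(\cdot))]\le C_p\,n\log^{2p}n$. The two short paths are covered by \eqref{shortmean}. Along the whole loop defining $\lambda(x,\til\phi)$ we have $D\le CR$, so Proposition \ref{word}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closure}]
Let $\beta=[\{\phi_t(q)\}\#\eta]$. The square $(u,t)\mapsto\phi_t(\gamma(x)(u))$ shows that
\[ \beta^{-1}\lambda(x,\til\phi)=\big[\eta^{-1}\,\#\,\phi_1(\gamma(x))\,\#\,\gamma(\phi_1(x))^{-1}\big]. \]
The bi-Lipschitz constant of $\phi_1$ does not depend on $k$. So the strands of this loop have diameter at most $C_{\phi,K}(D(x)+D(\phi_1(x)))$. Along $\gamma(x)$, a ball of radius $C_\phi$ contains at most $C'_\phi D(x)^2$ points, whence
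\[ \cE(\phi_1(\gamma(x)))\le C_\phi D(x)^2\,\cE(\gamma(x)). \]
Finally, $\cE(\eta)\le C_Kn$. Apply Proposition \ref{word}(a) and \eqref{shortmean}.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}

\begin{lma}\label{tame}
Let $f\in\G$ be $K$-bi-Lipschitz and equal to the identity outside a union of $m$ cells. Then $f(q)$ is joined to $q$ by a $C_K$-tame path in which at most $m$ points move. The path can be traversed in unit time with speeds at most $C_K$.
\end{lma}

\begin{proof}
We follow Lax \cite{Lax}. The matrix $\area(f(Q)\cap Q')$, indexed by the $m$ cells, is doubly stochastic. By Hall's theorem there is a bijection $Q\mapsto Q'$ with $f(Q)\cap Q'\ne\emptyset$. It assigns to each of the $m$ points $f(q_i)$ a target in $q$ at distance at most $K+1$.

The set $f(q)$ is $1/(2K)$-separated. Displace each of the $m$ points by at most $1/(10K)$ so that it is at distance at least $c/K$ from $q$. The union of the new configuration with $q$ is $c/K$-separated, and we send the points to their targets along detoured paths. Each path comes within distance $1$ of at most $C_K$ others. So the motions can be performed in $C_K+1$ rounds, with mutually distant paths in each round.
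\end{proof}

Define $\cN(\til\phi)=\limsup k^{-3}W_n(\til\phi)$. This is a subadditive function on $\til\G$. The next two lemmas are stated in the original units.

\begin{lma}\label{sup}
If $\{\phi_t\}_{t\in[0,1]}$ is generated by a field $X_t$ supported in a compact set $S$, and $|X_t|\le v$, then $\cN(\til\phi)\le Cv\area(S)$.
\end{lma}

\begin{proof}
By subdividing time and using subadditivity, we may assume that all $\phi_t$ are $2$-bi-Lipschitz for $g$, and hence $C$-bi-Lipschitz for the flat metric. The number $m$ of cells meeting $S$ is at most $k^2(\area(S)+o(1))$. Divide time into $N=\lceil kv\rceil$ equal intervals $[t_j,t_{j+1}]$. During each of them a point travels at most one cell unit. Let $\eta_j$ be the path from $\phi_{t_j}(q)$ to $q$ given by Lemma \ref{tame}, with $\eta_0$ constant. The loop
\[ \eta_j^{-1}\,\#\,\{\phi_t(q)\}_{t_j\le t\le t_{j+1}}\,\#\,\eta_{j+1} \]
is $C$-tame and moves at most $m$ strands. It has norm at most $Cm$ by Proposition \ref{word}(a). The product of these loops is a $C$-closure of $\til\phi$ of norm at most $CmN$. Apply Proposition \ref{closure}.
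\end{proof}

\begin{lma}\label{jets}
Let $X$ be a divergence-free field supported in the interior of $M$, and let $\epsilon>0$. Then $X$ is a finite sum of such fields $X^j$ with
\[ \sum_j\sup|X^j|\cdot\area(\supp X^j)\le C\int_M|X|\,\sigma+\epsilon. \]
\end{lma}

\begin{proof}
Near a vertex of the tiling, $X$ has a Hamiltonian vanishing at that vertex. Cutting it off at radius $r$ gives a field bounded independently of $r$, with support of area $O(r^2)$. After subtracting these fields, we may assume that $X$ vanishes near the vertices.

Divide the tiles into squares of small side $\delta$. Let $Z$ be the real cycle in the dual graph whose coefficients are the fluxes of $X$ through the sides. Comparing with a Riemann sum gives $\delta\|Z\|_1\le C\int_M|X|\,\sigma+o(1)$. Regard cycles as divergence-free vector measures. Let $I$ be convolution with the uniform probability measure on $[-\delta/2,\delta/2]^2$, followed by convolution with a radial mollifier of radius $\delta$. Near the support of $X$ this is defined in flat charts and does not depend on the chart. The operator $X\mapsto IZ$ is local at scale $\delta$, is bounded in the supremum norm, and reproduces constant fields. Thus $X-IZ\to0$ uniformly as $\delta\to0$.

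Write $Z=\sum t_jc_j$ with simple cycles $c_j$, $t_j>0$ and $\sum t_j|c_j|=\|Z\|_1$. The field $Ic_j$ is bounded by $C/\delta$, and its support has area at most $C|c_j|\delta^2$. The fields $t_jIc_j$ and $X-IZ$ give the required decomposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\{\phi_t\}$ be generated by $X_t$. By Lemma \ref{sup} and subadditivity, the function $t\mapsto\cN(\til\phi_t)$ is Lipschitz. Fix $t$ and write $X_t=\sum X^j$ as in Lemma \ref{jets}. Let $\psi_u$ be the composition of the time-$u$ flows of the $X^j$. The isotopy $u\mapsto\psi_u^{-1}\phi_{t+u}\phi_t^{-1}$ is generated by a field of size $O(u)$. By Lemma \ref{sup},
\[ \cN(\til\phi_{t+u})-\cN(\til\phi_t)\le\cN(\til\psi_u)+O(u^2)\le Cu\Big(\int_M|X_t|\,\sigma+\epsilon\Big)+O(u^2). \]
Let $u\downarrow0$ and then $\epsilon\downarrow0$, and integrate in $t$. We get $\cN(\til\phi)\le Cl_1(\{\phi_t\})$ for every isotopy representing $\til\phi$.
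\end{proof}

\subsection{Inflation and proof of Proposition \ref{lower}}

We return to cell units and use coordinates $(x,y)\in[-\frac12,\frac12]^2$ on each cell. For $0<a\le\frac1{10}$, the \emph{$a$-core} of a cell is $[-a,a]^2$. Let $\G_a\subset\til\G$ be the subgroup of those $\til f$ whose endpoint $f$ agrees, near each $a$-core, with an isometry from that cell onto a cell.

\begin{lma}\label{inflation}
There are homomorphisms $\til f\mapsto\til f_s$ of $\G_a$, depending smoothly on $s\ge0$ and with $\til f_0=\til f$, which have the following properties.
\begin{itemize}
\item[(a)] If $f$ is the identity outside $m$ cells, then the path $\{f_s\}_{s\ge0}$ has total $L^1$-length at most $C_a\Lip(f)\,m$.
\item[(b)] If $\til f$ is represented by an isotopy equal to the identity near the $a$-cores, then $L(\til f_s)\to0$ as $s\to\infty$.
\item[(c)] The germ of $f_s$ at $q$ does not depend on $s$. For some $s$ depending only on $a$, we have $\til f_s\in\G_{1/10}$ and $\Lip(f_s)\le C_a\Lip(f)$.
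\end{itemize}
\end{lma}

\begin{proof}
Choose a smooth even function $\rho\ge0$ of integral $1$, supported in $(-a,a)$ and nonincreasing on $[0,\frac12]$. Put $u(x)=\int_0^x(\rho-1)$. Then $u$ is odd, positive on $(0,\frac12)$, and equal to $\frac12-x$ for $x\ge a$. On each cell define
\[ Y=\tfrac12\big(u(x)(1+\rho(y)),\ u(y)(1+\rho(x))\big),\qquad\text{so that}\qquad\operatorname{div}Y=\rho(x)\rho(y)-1. \]
This field is invariant under the symmetries of the square. It is tangent to the sides and extends smoothly across them. Near each vertex of a cell it equals $-\frac12r\partial_r$, which is smooth in the polar charts. So $Y$ is a smooth field on $M$, and its flow $\Theta_s$ preserves each cell. For $s\ge0$ the flow maps the complement $\Omega$ of the cores into itself, with Jacobian $e^{-s}$ there.

We claim that
\begin{equation}\label{BV}
\int_{\text{cell}}|D\Theta_s|\le4\qquad\text{for all }s\ge0.
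\end{equation}
The quadrant $[0,\frac12]^2$ is invariant, and on it the off-diagonal entries of $DY$ are nonpositive. After conjugation by $\operatorname{diag}(1,-1)$, the linearized equation therefore preserves nonnegative matrices. So each entry of $D\Theta_s$ has constant sign on the quadrant. Integrating along horizontal or vertical lines, the absolute value of each entry has integral at most $\frac14$ there. Summing over four entries and four quadrants gives \eqref{BV}.

For $\til f\in\G_a$ put $f_s=\Theta_sf\Theta_s^{-1}$. The Jacobian of $\Theta_s$ is $f$-invariant: it is constant on $\Omega$, and on the cores $f$ agrees with cell isometries, which commute with $\Theta_s$. Hence $f_s$ preserves area. Let $\til f_s$ be the lift of this path starting at $\til f$. Uniqueness of lifts shows that $\til f\mapsto\til f_s$ is a homomorphism.

The path $f_s$ is generated by $(\Theta_s)_*(Y-f_*Y)$. The field $Y-f_*Y$ is bounded by $C_a\Lip(f)$, and it vanishes on the cores and outside the $m$ cells. By \eqref{BV}, its push-forward has $L^1$-norm
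\[ \int_\Omega e^{-s}\,|D\Theta_s(Y-f_*Y)|\le C_a\,e^{-s}\Lip(f)\,m. \]
This proves (a). In case (b), $\til f_s$ is represented by the conjugate of the given isotopy by $\Theta_s$. The same computation shows that this conjugate has length $O(e^{-s})$.

Finally, $f_s$ agrees with the same cell isometries as $f$ near the images of the $a$-cores under $\Theta_s$. These images increase and exhaust the open cells, which gives (c).
\end{proof}

For $\til f\in\G_{1/10}$, apply the lemma with $a=\frac1{10}$ and put $L^*(\til f)=\lim_{s\to\infty}L(\til f_s)$. The limit exists by (a). The function $L^*$ is subadditive and invariant under inversion. It vanishes on the elements described in (b), and
\begin{equation}\label{star}
|L^*(\til f)-L(\til f)|\le C\Lip(f)\,m.
\end{equation}

\begin{proof}[Proof of Proposition \ref{lower}]
Fix a smooth isotopy $\{\phi_t\}$ representing $\til\phi$. The rescaled metrics $g$ have uniformly bounded geometry, and the derivatives of $\phi_1$ with respect to them are bounded independently of $k$. Since the polar charts are homogeneous, the flat coordinates are uniformly smooth at any fixed positive distance from the vertices.

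\emph{Step 1: adjusting $\til\phi$ to the grid.} Take the tame path from $\phi_1(q)$ to $q$ given by Lemma \ref{tame}, and let $\beta$ be the corresponding closure. Realize the path by a Hamiltonian supported in disjoint balls of fixed radius around the moving points, with derivatives bounded by constants $C_\phi$. This continues $\{\phi_t\}$ to a diffeomorphism which permutes $q$ and has bounded derivatives.

Up to a cell isometry, its germ at each $q_i$ is an area-preserving germ $G$ fixing the origin. The family $t^{-1}G(t\,\cdot)$ joins $G$ to its linear part, and a path of bounded length in $SL_2(\R)$ joins the latter to the identity. Cutting off the Hamiltonians of these paths of germs, we continue the isotopy to an element of $\G_a$, where $a$ depends on $\phi$ but not on $n$. A last continuation, by Lemma \ref{inflation}(c), gives $\til\psi\in\G_{1/10}$.

All three continuations have length at most $C_\phi n$, and $\Lip(\psi)\le C_\phi$. The element $\til\psi$ traces the braid $\beta$ on $q$. By \eqref{star},
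\begin{equation}\label{adjust}
k^3\|\til\phi\|=L(\til\phi)\le L^*(\til\psi)+C_\phi n.
\end{equation}

\emph{Step 2: realizing a shortest word.} From now on, cores are $\frac1{10}$-cores. Each half twist or shift can be performed by translating the cores involved, keeping fixed neighbourhoods of them disjoint, inside the cells involved, and away from the vertices. Such a motion is generated by cut-off linear Hamiltonians with uniformly bounded derivatives. By \eqref{star}, a generator of weight $m$ is thus traced by an element of $\G_{1/10}$ with $L^*\le Cm$. Similarly, a quarter turn of the $i$-th core, supported in its cell, gives an element $\til r_i$ with $L^*(\til r_i)\le C$. Concatenating the isotopies for a word of least weight, we obtain $\til h\in\G_{1/10}$ which traces $\beta$ and satisfies $L^*(\til h)\le C|\beta|$.

\emph{Step 3: comparing $\til h$ and $\til\psi$.} Represent $\til h^{-1}\til\psi$ by the isotopy of Step 1 followed by the word run backwards. The points of $q$ trace a null-homotopic loop $z(t)$ in $X_n(M)$. Fix a null-homotopy. It trivializes $TM$ along each strand $z_i$. In this trivialization, the derivative of the isotopy at $q_i$ is homotopic, with fixed endpoints, to $\kappa_i$ quarter turns for some $\kappa_i\in\Z$. Put
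\[ \til\zeta=\Big(\prod_i\til r_i^{\,-\kappa_i}\Big)\,\til h^{-1}\til\psi. \]

The endpoint of $\til\zeta$ is the identity near the cores. By isotopy extension, the null-homotopy deforms its isotopy in $\Diff_{c,0}(M)$, with fixed endpoints, to one that fixes $q$. The loops of derivatives at the $q_i$ are contractible, so it deforms further to an isotopy equal to the identity near the cores. Moser's argument on the connected complement of the cores makes this isotopy area-preserving. It represents $\til\zeta$, because the inclusion $\G\to\Diff_{c,0}(M)$ is a weak homotopy equivalence, again by Moser's argument. Hence $L^*(\til\zeta)=0$ by Lemma \ref{inflation}(b), and
\begin{equation}\label{compare}
L^*(\til\psi)\le C|\beta|+C\sum_i|\kappa_i|.
\end{equation}

\emph{Step 4: bounding the rotations.} Let $m_i$ be the number of letters of the word that move the strand $z_i$, so that $\sum_im_i=|\beta|$. Along $z_i$, the derivative of the isotopy turns a tangent direction by at most $Cm_i+C_\phi$ relative to $g$-parallel transport. Indeed, each of these letters contributes at most $C$. The isotopy $\{\phi_t\}$ and its first two continuations contribute at most $C_\phi$, and the third does not change the germs at $q$.

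Suppose that $M\ne S^2$. Parallel transport differs from our trivialization by the integral of the curvature form over the null-homotopy of $z_i$. On the universal cover of $M$, in the original units, this form has a bounded primitive: either $g$ is flat or hyperbolic, or $\partial M\ne\emptyset$ and the form is exact on $M$. So the integral is at most $C$ times the original length of $z_i$, which is at most $Cm_i+C_\phi$. Thus $|\kappa_i|\le Cm_i+C_\phi$.

Suppose that $M=S^2$. Let $q_j,q_l$ be obtained from $q_i$ by the translations $(k/2,0)$ and $(0,k/2)$, taken modulo $k$ in the tile of $q_i$. The tangent at $z_i$ to the oriented round circle through $z_i,z_j,z_l$ is defined over the whole null-homotopy, so it gives our trivialization. Relative to parallel transport it turns at a rate at most
\[ C\,\frac{|\dot z_i|+|\dot z_j|+|\dot z_l|}{\min\{d(z_i,z_j),\,d(z_i,z_l),\,d(z_j,z_l)\}}. \]
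During $\{\phi_t\}$ the three strands have length at most $C_\phi k$ and stay at least $k/C_\phi$ apart, so this part contributes at most $C_\phi$. So does the tame path. The word contributes at most $C(m_i+m_j+m_l)$. The maps $i\mapsto j$ and $i\mapsto l$ are bijections.

In both cases $\sum_i|\kappa_i|\le C|\beta|+C_\phi n$. Together with \eqref{adjust} and \eqref{compare}, this proves the proposition and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
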